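\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\sg}{\mathbf{g}}
\newcommand{\EL}{\mathrm{EL}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A short construction of Ginzburg--Landau vortices]{A short construction of Ginzburg--Landau vortices along codimension-2 minimal submanifolds}
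\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a non-degenerate minimal submanifold of codimension 2 that bounds a two-sided hypersurface in a closed manifold. A theorem of Badran and del Pino provides solutions of the magnetic Ginzburg--Landau equations that agree near $M$, up to an exponentially localized error of order $\eps^2$, with the planar vortex centred on an explicit normal graph. We give a short proof. The displacement of the vortex is taken to be a linear function of the correction to its profile, chosen so that the linearized operator becomes coercive. A single contraction then yields the solution and its expansion. There is no Lyapunov--Schmidt reduction, no inner--outer system and no improvement of the first approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $(N,g)$ be a closed Riemannian manifold of dimension $n\geq3$ and let $\eps>0$. To a pair $U=(u,A)$, made of a function $u:N\to\C$ and a real 1-form $A$, one associates the energy
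\begin{equation}\label{energy}
E(U)=\frac1{2\eps^2}\int_N\eps^2|\nabla^Au|_g^2+\eps^4|dA|_g^2+\frac14(1-|u|^2)^2,\qquad\nabla^A=d-iA.
\end{equation}
With $\langle v,w\rangle=\mathrm{Re}(v\bar w)$, its critical points are the solutions of the magnetic Ginzburg--Landau equations
\begin{equation}\label{GL}
S(U):=\begin{pmatrix}-\eps^2\Delta^Au-\frac12(1-|u|^2)u\\ \eps^2d^*dA-\langle\nabla^Au,iu\rangle\end{pmatrix}=0 .
\end{equation}

The model solution is the degree one vortex in the plane, with $\eps=1$:
\[
U_0(t)=(u_0,A_0)=\big(f(r)e^{i\theta},\,a(r)\,d\theta\big),\qquad t=re^{i\theta}\in\C=\R^2 .
\]
It is smooth, with $f(0)=a(0)=0$, $f'(0)>0$ and $f>0$ for $r>0$. It satisfies the first order system
\begin{equation}\label{bog}
f'=\frac{(1-a)f}r,\qquad m:=\frac{a'}r=\frac12(1-f^2).
\end{equation}
The functions $1-f$, $1-a$ and all their derivatives are $O(e^{-\sigma r})$ for every $\sigma<1$; see \cite[Chapter III]{JT}.

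Let $M\subset N$ be a closed minimal submanifold of codimension 2. As in \cite{BdP}, we call it \emph{admissible} if
\begin{itemize}
\item[(H)] $M=\partial B$, where $B\subset N$ is a compact embedded hypersurface oriented by a unit normal field $\nu_2$.
\end{itemize}
Let $\nu_1$ be the inner conormal of $B$ along $M$. The frame $\{\nu_1,\nu_2\}$ identifies normal fields with maps $h:M\to\C$ and gives Fermi coordinates
\[
x=X(y,z)=\exp_y\big(z^\alpha\nu_\alpha(y)\big),\qquad y\in M,\quad z=z^1+iz^2 .
\]
The normal connection is $\nabla h=dh+i\omega h$, where $\omega=g(\nabla\nu_1,\nu_2)$ is a 1-form on $M$. We write $\Delta^\perp$ for its Laplacian. The vortex adapted to this connection is the following pair on $M\times\R^2$:
\begin{equation}\label{twisted}
U_0^\omega=(u_0,A_0^\omega),\qquad A_0^\omega=A_0-(1-a)\omega=d\theta-(1-a)(d\theta+\omega).
\end{equation}

The Jacobian of $y\mapsto X(y,h(y))$ has the form $\A(y,h,\nabla h)$ for a smooth function $\A(y,z,p)$, the area integrand. For any integrand $\ell(y,z,p)$, let
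\[
\EL[\ell](h)=\partial_z\ell(y,h,\nabla h)-\dv\big(\partial_p\ell(y,h,\nabla h)\big)
\]
be the $L^2(M)$-gradient of $\int_M\ell(y,h,\nabla h)$. Minimality means that $\EL[\A](0)=0$. The linearization of $-\EL[\A]$ at $0$ is the Jacobi operator $\J$, which is $\Delta^\perp$ plus a symmetric term of order zero. We assume that $M$ is \emph{non-degenerate}, that is, $\ker\J=\{0\}$. There is then a unique smooth normal field $h_0$ with
\begin{equation}\label{h0}
\J h_0=q:=\tfrac12\,\EL[\Delta_z\A](0).
\end{equation}

\begin{theorem}\label{main}
Let $M\subset N$ be an admissible, non-degenerate minimal submanifold of codimension 2. There is $\delta>0$ with the following property. For each $\sigma\in(0,1)$ and all small $\eps>0$, system \eqref{GL} has a smooth solution $(u_\eps,A_\eps)$ such that
\begin{equation}\label{expansion}
\Big|u_\eps-u_0\Big(\frac{z-\eps^2h_0(y)}\eps\Big)\Big|+\eps\,\Big|A_\eps-A_0^\omega\Big(\frac{z-\eps^2h_0(y)}\eps\Big)\Big|_g\leq C\eps^2e^{-\sigma|z|/\eps}\qquad\text{for }|z|<\delta,
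\end{equation}
where the composition of $A_0^\omega$ is a pull-back and $C$ does not depend on $\eps$. Furthermore, $|u_\eps|\to1$ locally uniformly in $N\setminus M$, and the zero set of $u_\eps$ is a smooth normal graph $z=\eps^2h_0(y)+O(\eps^3)$ over $M$.
\end{theorem}

This is the theorem of Badran and del Pino \cite[Theorem 1]{BdP}. Two points of the formulation need comment. First, we have specified the norm of the remainder: 1-forms are measured by $\eps|\cdot|_g$, as in the inner product of \cite{BdP}. Second, the formulas of \cite{BdP} are computed for a metric of the form $g_z+|dz|^2$ in Fermi coordinates. In that case $\omega=0$, so $A_0^\omega=A_0$, and \eqref{h0} becomes
\[
\J h_0=-\tfrac12\Delta_zH\big|_{z=0},\qquad H^\alpha=-\partial_{z^\alpha}\log\sqrt{\det g_z}.
\]
By \eqref{moments} below, this is the solvability condition that determines $h_0$ in \cite[\S2]{BdP}, where a normalizing factor $\pi$ is dropped in the last step. A general metric does not have that form. One then needs \eqref{h0}, and the expansion is false without the term $(1-a)\omega$; see Remark \ref{necessary}.

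Concentration of the energy along $M$ was obtained by Brendle \cite{Br} by gluing, and by De Philippis and Pigati \cite{DP} by a variational method that does not give the profile. These results are converses to the compactness theorem of Pigati and Stern \cite{PS}. The gluing proofs \cite{Br,BdP} follow a scheme that goes back, for the Allen--Cahn equation, to Pacard and Ritor\'e \cite{PR}. One inverts the linearized operator modulo translations by patching local inverses, solves a projected problem for each displacement $h$, and finds $h$ by a second fixed point argument. The recent nonabelian construction of Badran \cite{Ba} uses one global correction in place of an inner--outer system, and keeps this reduction.

Our proof rests on two observations. The first is that $h$ can be tied linearly to the correction in a way that removes the approximate kernel; see \S\ref{role}. The linear theory then reduces to the maximum principle, and no equation for $h$ remains. The second is that the energy of the displaced vortex is, up to fourth order terms, the integral of a mollification of $\A$. This identifies $\J$ and $q$ without expanding the equations to third order.

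Several ingredients are borrowed. Moving the concentration set by a diffeomorphism is as in \cite{PR,Pa}. The gauge-fixing term is that of \cite{Br}. The maximum principle for a fibrewise $L^2$ norm is used for Liouville theorems in \cite{dPKW,Pa}. Adding to an operator the projection onto its kernel is Schmidt's classical device in bifurcation theory \cite{VT}. Related expansions of the vortex energy appear in \cite{ABGS} and in the work of Li and Orriols \cite{LO}, from which we learned the second identity in \eqref{moments}.

\medskip
We next fix notation and list the facts about $U_0$ that will be used. From now on, lengths and derivatives on $N$ refer to the stretched metric $\sg=\eps^{-2}g$, unless another metric is indicated. Those of fields on $M$, such as $h$, refer to $g$. For pairs $\Phi=(\phi,\eta)$ and $\Phi'=(\phi',\eta')$ we put
\begin{equation}\label{product}
\Phi\cdot\Phi'=\langle\phi,\phi'\rangle+\sg(\eta,\eta'),\qquad(\Phi,\Phi')=\eps^{-2}\int_N\Phi\cdot\Phi'\,dv_g ,
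\end{equation}
so that $S$ is the gradient of $E$. The energy is invariant under the gauge transformations $(u,A)\mapsto(e^{i\gamma}u,A+d\gamma)$. Their generator at $U$ and its adjoint are
\[
\Theta_U\gamma=(iu\gamma,d\gamma),\qquad\Theta_U^*\Phi=d^*\eta+\langle iu,\phi\rangle .
\]
Differentiating \eqref{GL}, one finds that the symmetric operator $L_U=S'(U)+\Theta_U\Theta_U^*$ is
\begin{equation}\label{L}
L_U\Phi=\begin{pmatrix}-\Delta^A\phi+\frac12(3|u|^2-1)\phi+2i\,\sg(\nabla^Au,\eta)\\(d^*d+dd^*)\eta+|u|^2\eta+2\langle i\nabla^Au,\phi\rangle\end{pmatrix}.
\end{equation}

In the plane, $\mathsf L=L_{U_0}$ annihilates the translation modes $\V_\alpha=(\nabla^{A_0}_\alpha u_0,\iota_{\partial_\alpha}dA_0)$, that is,
\[
\V_1=(f',m\,dt^2),\qquad\V_2=(if',-m\,dt^1).
\]
By a theorem of Stuart \cite{St} (see also \cite{GS}), $\mathsf L$ is bounded below by a positive constant on their $L^2$-orthogonal complement. The scalar operator $-\Delta+f^2$ has a positive lower bound too, since its essential spectrum is $[1,\infty)$ and it has no eigenvalue $\leq0$. Thus there is $c>0$ such that, for compactly supported $C^2$ pairs $\Xi$ and functions $v$,
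\begin{equation}\label{coercive}
\int_{\R^2}\mathsf L\Xi\cdot\Xi+\sum_\alpha\Big(\int_{\R^2}\Xi\cdot\V_\alpha\Big)^2\geq c\int_{\R^2}|\Xi|^2,\qquad\int_{\R^2}|dv|^2+f^2v^2\geq c\int_{\R^2}v^2 .
\end{equation}
Finally, $\V_\alpha\cdot\V_\beta=\mathsf e\,\delta_{\alpha\beta}$, where $\mathsf e=f'^2+m^2$ is the energy density of $U_0$. By \eqref{bog} we have $r\mathsf e=-((1-a)m)'$. Hence $\int_{\R^2}\mathsf e=2\pi m(0)$ and $\int_{\R^2}r^2\mathsf e=4\pi\int_0^\infty(1-a)a'\,dr$, which gives
\begin{equation}\label{moments}
\int_{\R^2}\mathsf e\,dt=\pi,\qquad\int_{\R^2}t^\alpha t^\beta\,\mathsf e\,dt=\pi\delta^{\alpha\beta}.
\end{equation}
Apart from these facts we use only standard elliptic theory.

\subsection{The role of the two invariances}\label{role}
Let $T$ be a diffeomorphism of $N$. Compute the energy \eqref{energy} with the metric $T^*g$, and let $\tilde S$ be its gradient for the \emph{fixed} product \eqref{product}. If $\tilde S(U)=0$, then $(T^{-1})^*U$ solves \eqref{GL}. Gauge invariance gives $(\tilde S(U),\Theta_U\gamma)=0$ for every $\gamma\in C^1(N)$. Therefore
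\begin{equation}\label{gauge}
\tilde S(U)+\Theta_U\gamma=0\quad\Longrightarrow\quad\tilde S(U)=0 .
\end{equation}

We look for $U=W+\Phi$, where $W$ is an approximate solution. We are free to let both $\gamma$ and $T$ depend on $\Phi$. The usual choice $\gamma=\Theta_W^*\Phi$ turns the linearization $S'(W)$ into $L_W$. This operator still has an approximate kernel, made of the pairs $Zk\approx k^\alpha(y)\V_\alpha$. Now let $T$ displace $M$ by a normal field $h$. Along the approximate kernel, the main effect on the equation is a term $\eps Z\J h$. We choose $h$ by
\[
\eps\J h=Z^*\Phi .
\]
The operator to be inverted is then
\[
S'(W)+\Theta_W\Theta_W^*+ZZ^*,
\]
which on each normal plane is modelled on the coercive forms in \eqref{coercive}.

\section{The approximate solution}

In Appendix \ref{outer} we deduce from (H) that there is a smooth map $\psi:N\setminus M\to S^1$ equal to $z/|z|$ near $M$. Fix $\delta>0$ so that the Fermi coordinates are defined, and $\psi=z/|z|$, for $0<|z|<7\delta$. Let $\chi=\chi(|z|)$ be a cut-off function equal to 1 for $|z|\leq2\delta$ and to 0 outside the tube $\T=\{|z|\leq3\delta\}$. With $t=z/\eps=re^{i\theta}$, we set
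\[
W=(u,A)=\chi\,U_0^\omega(t)+(1-\chi)\,(\psi,-i\bar\psi\,d\psi),\qquad L=L_W .
\]
The pair $W$ and all its derivatives are bounded uniformly in $\eps$. Outside $\T$ it satisfies $|u|=1$, $\nabla^Au=0$ and $dA=0$. There it has zero energy density and solves the equations, whatever the metric.

Constants never depend on $\eps$. We say that a tensor on $\T$ is $\OO(\eps^j)$ if, for every $\sigma'<1$, it and each of its derivatives are bounded by a constant times $\eps^je^{-\sigma'r}$. This class is stable under multiplication by polynomials in $t$; for instance, $z\,\OO(1)=\OO(\eps)$. We have $W-U_0(t)=\OO(\eps)$, and the terms produced by $\chi$ are $\OO(\eps^j)$ for every $j$.

For a normal field $k$ define
\[
Zk=k^\alpha(y)Z_\alpha,\qquad Z_\alpha=\big(\nabla^A_{\partial/\partial t^\alpha}u,\ \iota_{\partial/\partial t^\alpha}dA\big).
\]
This pair is supported in $\T$. Writing $dv_g=\mu\,dv_M\,dz$, we have $(Zk,\Phi)=\int_Mk\cdot Z^*\Phi$, where
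\[
(Z^*\Phi)^\alpha(y)=\int_{\R^2}\Phi\cdot Z_\alpha\,\mu(y,\eps t)\,dt .
\]

\subsection{The operators in Fermi coordinates}
Let $Dz=dz+i\omega z$, and let $K_1,K_2$ be the shape operators of $M$, which we also view as bilinear forms. Then
\begin{equation}\label{metric}
g=g_M-2z^\alpha K_\alpha+|Dz|^2+O(|z|^2).
\end{equation}
Indeed, $dX$ is computed by Jacobi fields along the normal geodesics. In a parallel frame, it sends the lift to $\ker Dz$ of $v\in T_yM$ to $v-z^\alpha K_\alpha v+O(|z|^2)$, and it sends $\partial_{z^\alpha}$ to $\nu_\alpha+O(|z|^2)$. No further term of this expansion will be needed.

\begin{lemma}\label{model}
We have $S(W)=\OO(\eps^2)$, and $Z^*Z$ is multiplication by a matrix $\pi I+O(\eps^2)$. For every normal field $k$,
\begin{equation}\label{LZ}
LZk=-\eps^2Z\Delta^\perp k+\OO(\eps^2)\,k+\OO(\eps^2)\,\nabla k+\OO(\eps^3)\,\nabla^2k,
\end{equation}
with coefficients independent of $k$.
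\end{lemma}

\begin{proof}
A rotation of the frame replaces $(\theta,\omega)$ by $(\theta+\varphi,\omega-d\varphi)$ for some function $\varphi(y)$. By \eqref{twisted}, it changes $W$ on $\T$ by a gauge transformation, so it does not affect the statement. To work near the fibre over a point $y_0$, we may therefore assume that $\omega(y_0)=0$. Take normal coordinates $y$ on $M$ at $y_0$, and consider the region $|s|\leq1$, where $s=y/\eps$. There
\[
W=U_0(t)+\OO(\eps^2),\qquad Z_\alpha=\V_\alpha(t)+\OO(\eps^2).
\]
We compare $g$ with
\[
\hat g=\big(e^{-2z^\alpha K_\alpha(y_0)}\big)_{ij}\,dy^idy^j+|dz|^2 .
\]
By \eqref{metric}, $g-\hat g=O(|y|^2+|z|^2)$. So, in the coordinates $(s,t)$, the coefficients of $\sg-\eps^{-2}\hat g$ and all their derivatives are $O(\eps^2(1+r)^2)$.

Since $M$ is minimal, $\det\hat g=1$. The coordinate formula for the divergence then shows that, for the metric $\eps^{-2}\hat g$, the operators $\Delta^{A_0}$ and $d^*$ act on functions and forms pulled back from the $t$-plane exactly as they do in the plane. Hence $S(U_0)=0$ and $L_{U_0}\V_\alpha=0$ for that metric. In these two expressions the metric multiplies only exponentially decaying quantities. It follows that
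\[
S(W)=\OO(\eps^2),\qquad LZ_\alpha=\OO(\eps^2).
\]
Likewise $Z_\alpha\cdot Z_\beta\,\mu=\mathsf e\,\delta_{\alpha\beta}+\OO(\eps^2)$, and \eqref{moments} gives the claim on $Z^*Z$.

Let $\nabla$ act on pairs by $\nabla^A$ and the Levi-Civita connection. By \eqref{L} and the Bochner formula, $L-\nabla^*\nabla$ has order zero. Thus
\[
L(k^\alpha Z_\alpha)=k^\alpha LZ_\alpha-2\eps\,(\partial_{y^i}k^\alpha)\,\nabla_{\grad s^i}Z_\alpha-\eps^2(\Delta_gk^\alpha)Z_\alpha .
\]
Here $\nabla_{\grad s^i}Z_\alpha=\OO(\eps)$, because $\grad s^i=\partial_{s^i}+O(\eps(1+r))$, the Christoffel symbols of $\sg$ are $O(\eps)$, and $\V_\alpha$ does not depend on $s$. Also $\Delta_gk-\Delta^\perp k=O(|z|)\nabla^2k+O(1)\nabla k+O(1)k$. This proves \eqref{LZ}.
\end{proof}

\begin{remark}\label{necessary}
By Lemma \ref{model} and \eqref{bog}, the vortex without the term $(1-a)\omega$ has error
\[
S(U_0)=\big(0,\,[(-\Delta_t+f^2)(1-a)]\,\omega\big)+\OO(\eps^2)=(0,2m\omega)+\OO(\eps^2).
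\]
This has size $\eps$ near points of $M$ where $\omega\neq0$. No solution can be $O(\eps^2)$-close to $U_0$ there. Indeed, the first equation would bound $\nabla^Au$ locally in $L^2$, and testing the second against a bump form on a unit ball would give $\eps\leq C\eps^2$. A displacement by $\eps^2h_0$ changes the metric by $O(\eps^2)$ and does not affect this argument.
\end{remark}

\subsection{Displacements and norms}
For a small normal field $h$, let $T_h$ be the diffeomorphism of $N$ given by
\[
T_h(y,z)=\big(y,\,z+\chi(|z|/2)\,h(y)\big)
\]
for $|z|<7\delta$, and by the identity elsewhere. For $|z|\leq4\delta$ it is the translation by $h(y)$. Let $E_h$ be the energy \eqref{energy} for the metric $g_h=T_h^*g$, and let $S_h$ be its gradient for the product \eqref{product}. Then $S_h(U)$ is obtained by writing \eqref{GL} in the metric $g_h$ and applying the bundle map
\[
\mathcal M_h(\phi,\eta)=\frac{dv_{g_h}}{dv_g}\,\big(\phi,\;g\,g_h^{-1}\eta\big).
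\]
We will use the following consequence of the chain rule.
\begin{itemize}
\item[(M)] In coordinates stretched by $1/\eps$, the coefficients of $\eps^{-2}g_h$ and $\mathcal M_h$ are fixed smooth functions of the point of $N$ and of $(h,\nabla h)$. Their first derivatives are $\eps$ times fixed smooth functions of the point and of $(h,\nabla h,\nabla^2h)$.
\end{itemize}

Fix $\sigma\in(0,1)$. Let $\rho=\lambda(\mathrm{dist}_g(\cdot,M))/\eps$, where $\lambda$ is smooth, $0\leq\lambda'\leq1$, $\lambda$ is the identity on $[0,3\delta]$, and $\lambda$ is constant on $[4\delta,\infty)$. Thus $\rho=r$ on $\T$, while $|d\rho|\leq1$ and $|\Delta\rho|\leq C/\rho$ on $N\setminus M$. With $B_1(x)$ the unit ball of $\sg$, define
\[
\|\Phi\|_j=\sup_{x\in N}e^{\sigma\rho(x)}\|\Phi\|_{C^{j,1/4}(B_1(x))}\quad(j=0,2),\qquad\|\Psi\|_*=\|\Psi\|_0+\eps^{-1}\|Z^*\Psi\|_\infty .
\]
Note that $\|Z^*\Psi\|_\infty\leq C\|\Psi\|_0$.

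\section{Proof of the main result}

We need two estimates, proved in Sections \ref{linear} and \ref{displaced}. The first is the linear theory.

\begin{proposition}\label{inverse}
For small $\eps$ and every pair $\Psi\in C^{0,1/4}(N)$, there are unique $\Phi\in C^{2,1/4}(N)$ and $h\in C^{2,1/4}(M)$ with
\begin{equation}\label{system}
(L+ZZ^*)\Phi=\Psi,\qquad\eps\J h=Z^*\Phi .
\end{equation}
They depend linearly on $\Psi$ and satisfy
\begin{gather}
\|\Phi\|_2+\|h\|_{C^1}+\eps^{1/2}\|h\|_{C^{2,1/4}}\leq C\|\Psi\|_*,\label{lin1}\\
\|\pi\eps h-\J^{-1}Z^*\Psi\|_\infty\leq C\eps^2\|\Psi\|_* .\label{lin2}
\end{gather}
\end{proposition}

The second describes the effect of a displacement on the error.

\begin{lemma}\label{error}
Let $R(h)=S_h(W)-\eps Z\J h$. If $h$ and $h'$ have $C^{2,1/4}$ norm at most $\eps$, then
\begin{align}
\|R(h)-R(h')\|_0&\leq C\eps\|h-h'\|_{C^{2,1/4}},\label{R1}\\
\|Z^*R(h)-Z^*R(h')\|_\infty&\leq C\eps\big(\eps^2+\|h\|_{C^2}+\|h'\|_{C^2}\big)\|h-h'\|_{C^2},\label{R2}\\
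\|Z^*R(0)+\pi\eps^3q\|_\infty&\leq C\eps^4.\label{R3}
\end{align}
\end{lemma}

\subsection*{Existence}
Our unknown is $\Psi$, and $(\Phi,h)$ is given by \eqref{system}, with $\Phi=(\phi,\eta)$. By \eqref{gauge}, it suffices to solve
\begin{equation}\label{full}
S_h(W+\Phi)+\Theta_{W+\Phi}\Theta_W^*\Phi=0 .
\end{equation}
Since $L\Phi+\eps Z\J h=\Psi$, the left-hand side equals $\Psi+\N(\Psi)$, where $\N(\Psi)=R(h)+Q(\Psi)$ and
\[
Q(\Psi)=\big[S_h(W+\Phi)-S_h(W)-S_h'(W)\Phi\big]+\big[S_h'(W)-S'(W)\big]\Phi+(i\phi\,\Theta_W^*\Phi,0).
\]

Let $\Psi,\Psi'$ lie in the ball $\|\cdot\|_*\leq\Lambda\eps^2$. On unit balls, $S_h(U)$ is a polynomial in $U$ and its first two derivatives. By (M), its coefficients are Lipschitz in $C^{0,1/4}$ with respect to the norm $\|h\|_{C^1}+\eps\|h\|_{C^{2,1/4}}$, which \eqref{lin1} controls. Every term of $Q$ has one factor from $\Phi$, which carries the weight, and another from $\Phi$ or from the change in the coefficients. Hence
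\[
\|Q(\Psi)-Q(\Psi')\|_0\leq C_\Lambda\eps^2\|\Psi-\Psi'\|_* .
\]
By \eqref{lin1} we also have $\|h\|_{C^{2,1/4}}\leq C\Lambda\eps^{3/2}$ and $\|h-h'\|_{C^{2,1/4}}\leq C\eps^{-1/2}\|\Psi-\Psi'\|_*$. So Lemma \ref{error} applies for small $\eps$, and
\begin{equation}\label{lip}
\begin{split}
\|\N(\Psi)-\N(\Psi')\|_0&\leq C_\Lambda\eps^{1/2}\|\Psi-\Psi'\|_*,\\
\|Z^*\N(\Psi)-Z^*\N(\Psi')\|_\infty&\leq C_\Lambda\eps^2\|\Psi-\Psi'\|_* .
\end{split}
\end{equation}
Finally, $\N(0)=R(0)=S(W)$ satisfies $\|\N(0)\|_*\leq C_0\eps^2$, by Lemma \ref{model} and \eqref{R3}. For $\Lambda=2C_0$ and small $\eps$, the map $-\N$ is therefore a contraction of the ball into itself. Its fixed point $\Psi$ solves \eqref{full}.

The solution is smooth. Indeed, \eqref{full} is a semilinear system whose principal part is close to that of $L$, so it is elliptic. If $\Phi\in C^{j,1/4}$ with $j\geq2$, then $h\in C^{j+2,1/4}$ by \eqref{system}, and Schauder theory gives $\Phi\in C^{j+1,1/4}$. Thus
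\[
U_\eps=(u_\eps,A_\eps)=(T_h^{-1})^*(W+\Phi)
\]
is a smooth solution of \eqref{GL}.

\subsection*{The expansion}
By \eqref{lip} and \eqref{R3}, $Z^*\Psi=-Z^*\N(\Psi)=\pi\eps^3q+O(\eps^4)$. Proposition \ref{inverse} now gives
\begin{equation}\label{final}
\|\Phi\|_2+\|h\|_{C^1}\leq C\eps^2,\qquad\|h-\eps^2h_0\|_\infty\leq C\eps^3 .
\end{equation}
Put $t_0=(z-\eps^2h_0)/\eps$ and $t_1=(z-h)/\eps$, with arguments $\theta_0$ and $\theta_1$. For $|z|<\delta$, \eqref{final} yields
\[
|U_\eps-U_0^\omega(t_1)|\leq C\eps^2e^{-\sigma|z|/\eps},\qquad|t_1-t_0|+|d(t_1-t_0)|\leq C\eps^2 .
\]

The phase of $u_0$ does not decay, so we change gauge before replacing $t_1$ by $t_0$. Let $\gamma=\zeta\arg(t_0/t_1)$, where $\zeta$ is a cut-off function with $|d\zeta|\leq C$ that equals 1 on $\{2\eps\leq|z|\leq\delta\}$ and is supported in $\{\eps\leq|z|\leq2\delta\}$. For $|z|\leq2\eps$, the quantities $\gamma$, $d\gamma$ and $U_0^\omega(t_1)-U_0^\omega(t_0)$ are all $O(\eps^2)$. For $2\eps\leq|z|<\delta$, the gauge transformation by $\gamma$ turns $U_0^\omega(t_1)$ into
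\[
\Big(f(|t_1|)e^{i\theta_0},\ d\theta_0-\big(1-a(|t_1|)\big)(d\theta_1+\omega)\Big).
\]
By the decay of $1-f$, $1-a$ and their derivatives, this differs from $U_0^\omega(t_0)$ by $O(\eps^2e^{-\sigma|z|/\eps})$. So $U_\eps$ satisfies \eqref{expansion} after this gauge transformation, which does not change $|u_\eps|$.

\subsection*{The zero set}
We have $|u_\eps|\circ T_h=|u+\phi|$ and $|\phi|+|d\phi|\leq C\eps^2$. Hence $|u_\eps|\to1$ locally uniformly in $N\setminus M$. Since $|u|\geq c\min\{\rho,1\}$, all zeros of $u+\phi$ lie in $\{|t|\leq C\eps^2\}$. The differential $du_0(0)=f'(0)I$ is invertible. By the inverse function theorem, $u+\phi$ has exactly one zero on each fibre, and this zero is non-degenerate, so it depends smoothly on $y$. Applying $T_h$ and \eqref{final}, we find that the zero set of $u_\eps$ is a smooth graph $z=\eps^2h_0(y)+O(\eps^3)$. This proves Theorem \ref{main}. \qed

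\section{Proof of Proposition \ref{inverse}}\label{linear}

Let $\Phi\in C^{2,1/4}(N)$ be arbitrary, and set
\[
\Psi=(L+ZZ^*)\Phi,\qquad b=Z^*\Phi,\qquad\mathsf d=\|\Psi\|_0+\eps\|\Phi\|_2 .
\]
Differentiation under the integral sign gives $|b|+\eps|\nabla b|\leq C\|\Phi\|_2$.

\subsection*{Step 1: the $L^2$ norm on the fibres}
We regard $\Xi=\chi\Phi$ as a pair on $M\times\R^2$, with the product metric $\eps^{-2}g_M+|dt|^2$. Put
\[
\mathsf n=\max_{y\in M}\|\Xi(y,\cdot)\|_{L^2(\R^2)},\qquad\hat b^\alpha(y)=\int_{\R^2}\Xi\cdot\V_\alpha\,dt .
\]
Let $\mathsf L_0$ act as $\mathsf L$ on the function and the $dt$-components of $\Xi$, and as $-\Delta_t+f^2$ on its $T^*M$-component. Let $\Delta_M$ be the connection Laplacian of $M$. By \eqref{L}, the operator $L_{U_0}$ of the product metric is $\mathsf L_0-\eps^2\Delta_M$, up to a Ricci term of order $\eps^2$.

On $\T$, the metric $\sg$ differs from the product metric by $O(\eps(1+r))$, together with its derivatives. Moreover $W-U_0$ and $Z_\alpha-\V_\alpha$ are $\OO(\eps)$, and the derivatives of $\chi$ are $O(\eps)$. Since $(1+r)e^{-\sigma r}\in L^2(\R^2)$, we obtain for every $y\in M$
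\[
|b-\hat b|\leq C\mathsf d,\qquad\big\|(\mathsf L_0-\eps^2\Delta_M)\Xi+\hat b^\alpha\V_\alpha\big\|_{L^2(\R^2)}\leq C\mathsf d .
\]
At a point $y$ where the maximum $\mathsf n$ is attained,
\[
\int_{\R^2}\Delta_M\Xi\cdot\Xi\,dt\leq\frac12\Delta_M\int_{\R^2}|\Xi|^2\,dt\leq0 .
\]
Pairing with $\Xi$ on this fibre and using \eqref{coercive}, we get $c\,\mathsf n^2\leq C\mathsf d\,\mathsf n$. Since $|\hat b|\leq C\mathsf n$, it follows that
\begin{equation}\label{step1}
\mathsf n+\|b\|_\infty\leq C\mathsf d .
\end{equation}

\subsection*{Step 2: the weighted norm}
We claim that
\begin{equation}\label{step2}
\|\Phi\|_2\leq C\big(\|L\Phi\|_0+\mathsf n\big).
\end{equation}
By the Schauder estimates on balls of unit size, it suffices to bound the maximum of $e^{\sigma\rho}|\Phi|$. Let it be positive and attained at $x$. By \eqref{L}, $L=\nabla^*\nabla+1+P$ with $|P|\leq C(e^{-\rho/2}+\eps^2)$.

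Suppose first that $\rho(x)>\rho_0$, where $\rho_0$ is a large constant. A multiple of $e^{-\sigma\rho}$ touches $|\Phi|$ from above at $x$. Together with Kato's inequality, this gives at $x$
\[
(1-|P|)|\Phi|-|L\Phi|\leq\Delta|\Phi|\leq(\sigma^2+C/\rho_0)|\Phi| .
\]
As $\sigma<1$, we can fix $\rho_0$ so that $|\Phi(x)|\leq C|L\Phi(x)|$ for all small $\eps$. If instead $\rho(x)\leq\rho_0$, interior estimates give
\[
|\Phi(x)|\leq C\big(\|L\Phi\|_0+\|\Phi\|_{L^2(B_1(x))}\big)\leq C\big(\|L\Phi\|_0+\mathsf n\big).
\]
In both cases \eqref{step2} follows.

Now $L\Phi=\Psi-Zb$. By interpolation and \eqref{step1}, $\|Zb\|_0\leq C\big(\mathsf d+\mathsf d^{3/4}\|\Phi\|_2^{1/4}\big)$. So \eqref{step2} and Young's inequality give $\|\Phi\|_2\leq C\mathsf d$. For small $\eps$ this means
\begin{equation}\label{apriori}
\|\Phi\|_2\leq C\|\Psi\|_0 .
\end{equation}
The operator $L:C^{2,1/4}\to C^{0,1/4}$ is elliptic and symmetric on a closed manifold, so it has index zero. The operator $ZZ^*$ is compact between these spaces. By \eqref{apriori}, $L+ZZ^*$ is injective, hence bijective. Since $\J$ is invertible, \eqref{system} has a unique solution.

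\subsection*{Step 3: the displacement}
By the symmetry of $L$ and \eqref{LZ},
\[
\int_Mk\cdot Z^*L\Phi=(LZk,\Phi)=\eps^2\int_M\big(-b\cdot\Delta^\perp k+F_0\cdot k+F_1\cdot\nabla k+\eps F_2\cdot\nabla^2k\big)
\]
for every smooth $k$. Each $F_j$ is the fibre integral of $\Phi$ against a tensor that is $\OO(1)$, so $|\nabla^iF_j|\leq C\eps^{-i}\|\Phi\|_2$ for $i\leq2$. We integrate by parts and add $Z^*Zb=(\pi+O(\eps^2))b$. With $Y_1=\eps\dv F_2-F_1$, the result is
\begin{equation}\label{projected}
Z^*\Psi=\pi b-\eps^2\Delta^\perp b+\eps^2(Y_0+\dv Y_1),\qquad|Y_0|+|Y_1|+\eps|\nabla Y_1|\leq C\|\Psi\|_0 .
\end{equation}
At a maximum point of $|b|$ we have $b\cdot\Delta^\perp b\leq0$. Hence
\[
\pi\|b\|_\infty\leq\|Z^*\Psi\|_\infty+C\eps\|\Psi\|_0\leq C\eps\|\Psi\|_* .
\]
Interpolating with $|\nabla b|\leq C\eps^{-1}\|\Psi\|_*$, we find $\|b\|_{C^{0,1/4}}\leq C\eps^{1/2}\|\Psi\|_*$.

The Schauder estimates for $\J$, and its $W^{2,p}$ and $W^{1,p}$ estimates with $p>n$, give
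\[
\|\J^{-1}k\|_{C^{2,1/4}}\leq C\|k\|_{C^{0,1/4}},\qquad\|\J^{-1}k\|_{C^1}\leq C\|k\|_\infty,\qquad\|\J^{-1}\dv Y\|_\infty\leq C\|Y\|_\infty .
\]
Since $h=\eps^{-1}\J^{-1}b$, the first two of these and \eqref{apriori} prove \eqref{lin1}. As $\J-\Delta^\perp$ has order zero, $\J^{-1}\Delta^\perp$ is bounded for the supremum norm. Applying $\J^{-1}$ to \eqref{projected} therefore proves \eqref{lin2}. \qed

\section{Proof of Lemma \ref{error}}\label{displaced}

It suffices to work in $\T$. There $g_h$ depends on $h$ through the values of $h$ and $p=\nabla h$ at $y$, and $S_h(W)$ depends on it through $\xi=(h,\nabla h,\nabla^2h)(y)$. We treat these values as parameters. Since $T_h^*Dz=Dz+p$, formula \eqref{metric} gives
\begin{equation}\label{gram}
G^{\alpha\beta}:=g_h(Dz^\alpha,Dz^\beta)=\delta^{\alpha\beta}+O\big(|(z,h,p)|^2\big),\qquad g_h(Dz^\alpha,dy^i)=O\big(|(z,h,p)|\big).
\end{equation}
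These are smooth functions of $(y,z,h,p)$ that do not depend on $\eps$.

\subsection{Proof of \eqref{R1}}
Write \eqref{GL} for $W$ and $g_h$ in the coordinates $(y/\eps,t)$. We replace $W$ by $U_0(t)$, drop the derivatives of the metric, and replace $g_h(dz^\alpha,dz^\beta)$ by $G^{\alpha\beta}$. By (M), each of these steps makes an error that is $\OO(\eps)$, together with its derivatives in $\xi$. What remains is
\[
-G^{\alpha\beta}\nabla_\alpha\V_\beta-\big(\tfrac12(1-|u_0|^2)u_0,\ \langle\nabla^{A_0}u_0,iu_0\rangle\big),
\]
with planar derivatives. For $G=I$ this vanishes, because $U_0$ solves the planar equations. Thus
\[
S_h(W)=-(G^{\alpha\beta}-\delta^{\alpha\beta})\,\mathcal M_h\nabla_\alpha\V_\beta+\OO(\eps).
\]
For $|\xi|\leq C\eps$, it follows from \eqref{gram} that $\partial_\xi S_h(W)=\OO(\eps)$ and $\partial_\xi^2S_h(W)=\OO(1)$. Along the segment from $h'$ to $h$, the function $\xi(y)$ has $C^{0,1/4}$ norm $O(\eps)$, so $\|\partial_\xi S_h(W)\|_0\leq C\eps$. Integrating along this segment, and using $\|Z\J k\|_0\leq C\|k\|_{C^{2,1/4}}$, we obtain \eqref{R1}.

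\subsection{Proof of \eqref{R2} and \eqref{R3}}
We first show that $Z^*S_h(W)$ is a first variation. Let $k$ be a smooth normal field. For small $\tau$ we have $g_{h+\tau k}=T_{\tau k}^*g_h$ on $\T$, which carries all the energy of $W$. Hence $E_{h+\tau k}(W)=E_h\big((T_{\tau k}^{-1})^*W\big)$. By Cartan's formula, the Lie derivative of $W$ along $v=\partial_\tau T_{\tau k}|_{\tau=0}$ is
\[
\big(du(v),\ \iota_vdA+d(A(v))\big)=\eps^{-1}Zk+\Theta_W\big(A(v)\big).
\]
The last term is orthogonal to $S_h(W)$. Therefore
\begin{equation}\label{variation}
\frac d{d\tau}\Big|_{\tau=0}E_{h+\tau k}(W)=-\eps^{-1}\int_Mk\cdot Z^*S_h(W).
\end{equation}

It remains to compute $E_h(W)$. We have $Dz=\eps e^{i\theta}\big(dr+ir(d\theta+\omega)\big)$. So \eqref{bog} and \eqref{twisted} give
\[
\eps\nabla^Au=f'\,Dz,\qquad\eps^2dA=m\,Dz^1\wedge Dz^2-\eps^2(1-a)\,d\omega,\qquad\tfrac12(1-|u|^2)=m,
\]
up to cut-off terms that are $\OO(\eps^j)$ for every $j$. Up to such terms, $E_h(W)$ is the integral against $\eps^{-2}dv_{g_h}$ of
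\begin{equation}\label{density}
\begin{split}
\mathsf e\sqrt{\det G}&+\tfrac12f'^2\big(\tr G-2\sqrt{\det G}\big)+\tfrac12m^2\big(1-\sqrt{\det G}\big)^2\\
&-\eps^2m(1-a)\,g_h(Dz^1\wedge Dz^2,d\omega)+\tfrac12\eps^4(1-a)^2|d\omega|_{g_h}^2 .
\end{split}
\end{equation}
The second and third terms are $O(|G-I|^2)$, and $g_h(Dz^1\wedge Dz^2,d\omega)$ is quadratic in the quantities $g_h(Dz^\alpha,dy^i)$. By \eqref{gram}, every term but the first is thus an exponentially decaying function of $t$ times a smooth function of $(y,\eps,z,h,p)$ that is $O(|(\eps,z,h,p)|^4)$.

For the first term we use the identity
\[
\sqrt{\det G}\;dv_{g_h}=\A(y,h+z,p)\,dv_M\,dz .
\]
To check it, write $g_h$ as a matrix in the coframe formed by an orthonormal coframe of $M$ and $Dz^1,Dz^2$. Then $G$ is a diagonal block of the inverse matrix, so $\det G\cdot\det g_h$ is the determinant of the complementary block of $g_h$, which is its restriction to $\ker Dz$. Finally, $T_h$ maps $\ker Dz$ to the plane $\{Dz=p\}$ at $(y,h+z)$, whose area element is $\A(y,h+z,p)$ by definition.

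The first term of \eqref{density} therefore contributes, on each fibre, the mollified area integrand
\[
\int_{|t|\leq3\delta/\eps}\A(y,h+\eps t,p)\,\mathsf e(|t|)\,dt .
\]
We expand $\A$ in $\eps t$. The odd terms integrate to zero, and \eqref{moments} evaluates those of order 0 and 2. We conclude that $E_h(W)=\int_M\ell(y,h,\nabla h)$, where
\[
\ell=\pi\Big(\A+\frac{\eps^2}2\Delta_z\A+\mathsf r\Big),\qquad|\partial_y^i\partial_{(h,p)}^j\mathsf r|\leq C(\eps+|h|+|p|)^{4-j}\quad(i\leq1,\ j\leq3).
\]
By \eqref{variation}, $Z^*S_h(W)=-\eps\,\EL[\ell](h)$. Hence
\[
-\frac{Z^*R(h)}{\pi\eps}=\big(\EL[\A](h)+\J h\big)+\frac{\eps^2}2\EL[\Delta_z\A](h)+\EL[\mathsf r](h)+\Big(\frac{Z^*Z}\pi-I\Big)\J h .
\]
Each of the four terms on the right is a smooth function of $(y,\xi)$. The first is independent of $\eps$ and is $O(|\xi|^2)$, by minimality and the definition of $\J$. At $\xi=0$ the other three equal $\eps^2q$, $O(\eps^3)$ and $0$, which proves \eqref{R3}. For $|\xi|\leq C\eps$ their derivatives in $\xi$ are $O(\eps^2)$, by the bound on $\mathsf r$ and Lemma \ref{model}. This proves \eqref{R2}. \qed

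\appendix
\section{Construction of the phase $\psi$}\label{outer}

Call positive the side of $B$ into which $\nu_2$ points. Let $V\subset N\setminus M$ be open. By an \emph{angle} on $V$ we mean a smooth real function on $V\setminus B$ with the following property: near each point of $V\cap B$, adding $2\pi$ on the positive side gives a function that extends smoothly across $B$.

Angles exist locally. Away from $B$, take $0$. Near an interior point of $B$, take $-2\pi$ on the positive side and $0$ on the other. Finally, consider $V_0=\{0<|z|<\tau\}$ with $\tau$ small. There $B$ is a graph $z^2=O(|z^1|^2)$ over the half-plane $z^1>0$. So $\arg z$ has a smooth branch on $V_0\setminus B$, close to $0$ on the positive side of $B$ and close to $2\pi$ on the other. This branch is an angle on $V_0$.

A convex combination of angles with smooth coefficients is again an angle. Glue the local angles by a partition of unity in which only the member supported in $V_0$ is non-zero for $|z|<\tau/2$. This gives an angle $\vartheta$ on $N\setminus M$. The map $\psi=e^{i\vartheta}$ extends smoothly across $B\setminus M$, and it equals $z/|z|$ for $0<|z|<\tau/2$. \qed

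\end{document}
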